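\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{frontmatter}

\title{Tsallis statistics of price changes across time scales:
fluctuating `temperature' determines the decay of $q-1$ and the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the parameters $(\alpha,q,n)$ of the Tsallis distribution
fitted to price changes depend on the time delay $\Delta t$. The price is a
single martingale with a fluctuating temperature, and the fit is by maximum
likelihood. For large $\Delta t$ the parameters obey a self-consistent
equation, which we prove without assuming finite kurtosis or any rate of
memory loss. We solve it for three dynamics whose short-time distribution is
exactly of Tsallis form. A tail index $2<\nu<4$ gives
$q-1\propto\Delta t^{-(\nu-2)/(6-\nu)}$ for short memory, hence
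$\Delta t^{-1/3}$ for the inverse cubic law. Long memory with exponent
$\gamma$ gives $\Delta t^{-2\gamma/(6-\nu)}$. We also obtain a criterion for
a cusp ($\alpha<1$) in the fitted curve, and show that long calm spells
produce one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Price changes over short delays have power-law tails, with an index $\nu$
often close to 3 \cite{gop}. Their probability density function (PDF) looks
more and more gaussian as the delay $\Delta t$ grows. The speed of this
crossover decides how a risk measured on one time scale carries over to
another.

Kozuki and Fuchikami \cite{kf} adapted Beck's fluctuating-temperature model
\cite{beck01} to foreign exchange data. At each $\Delta t$ separately they
obtained a Tsallis distribution, with a potential exponent $2\alpha$, a
nonextensivity parameter $q$ and a $\chi^2$ degree $n$. Between five minutes
and six hours their $q$ fell from 1.393 to 1.054, while $\alpha$ fell from
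0.918 to 0.540, sharpening the cusp at the center. They posed the
derivation of this $\Delta t$-dependence as an open problem.

Later work has mostly measured the dependence \cite{ai,xb,boor}. Ruiz L\'opez
and Fern\'andez de Marcos \cite{rm} found $q-1\propto\Delta t^{-0.081}$ for
US stocks. Devi \cite{devi21} found exponents from 0.33 to 0.55 in likelihood
fits to positive index returns, and no decay for negative ones. On the
theoretical side, Beck \cite{beck02} obtained a scale-dependent $q$ by
postulating quasi-additivity of the entropy, and Devi \cite{devi26} evolved
$q$ by a postulated entropy gradient flow. Neither starts from a price
process. Stochastic volatility models do, and they give the Tsallis form for
delays so short that the volatility is frozen \cite{nelson,br,gvf,pd}. For
longer delays one can compute the kurtosis \cite{dn,bns} and match it to a
value of $q$. However, the kurtosis is infinite for $\nu\le4$, and it cannot
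separate $q$ from $\alpha$.

Here we solve the problem for large $\Delta t$, for every stationary ergodic
temperature with finite mean and logarithmic mean. The infinite kurtosis is
replaced by a variance of the temperature which is cut off at a scale set by
$q$ itself. To our knowledge this equation, the exponents it gives for
$\nu<4$, and the criterion for the cusp are new.

\section{Model}

We describe all delays by one price $y(t)$, in the standard way
\cite{clark,bns}:
\begin{equation}
dy=\sqrt{T(t)}\,dW_1 .
\end{equation}
The temperature $T>0$ is a stationary process independent of the Wiener
process $W_1$, with $\av{T}=1$ and $\av{|\ln T|}<\infty$. The price change
$Z=y(\Delta t)-y(0)$ then satisfies, in distribution,
\begin{equation}
X\equiv\frac{Z}{\sqrt{\Delta t}}=\sqrt V\,G,\qquad
V\equiv\frac1{\Delta t}\int_0^{\Delta t}T(t)\,dt,
\end{equation}
where $G$ is an independent standard gaussian variable. We assume that $V$ is
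not constant and that $V\to1$ in probability as $\Delta t\to\infty$. The
latter holds whenever $T$ is ergodic, and it implies $\av{|V-1|}\to0$.

Put $\delta=q-1$, $\epsilon=1-\alpha$ and $\theta=(\delta,\epsilon,b)$. The
Tsallis distribution of Ref.~\cite{kf} is
\begin{equation}
P_\theta(x)=N(\theta)\,(1+\delta w)^{-1/\delta},\qquad
w=bu^\alpha,\qquad u=x^2/2,
\label{ts}
\end{equation}
with $0<\alpha\le1$, $0\le\delta<2\alpha$ and $b>0$. At $\delta=0$ it is
$N(\theta)e^{-w}$, and $\theta_0=(0,0,1)$ gives the standard gaussian. The
degree is $n=2/\delta-1/\alpha$, and the tail index is $\alpha n$.

Every distribution (\ref{ts}) with $\nu\equiv\alpha n>2$ and unit variance
occurs as the short-time limit of the model. Indeed, $P_\theta$ is completely
monotone in $u$ and vanishes at infinity. By Bernstein's theorem it is the
PDF of $\sqrt{T_0}\,G$ for some $T_0>0$ \cite{am}. Here $\av{T_0}=1$, and
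$\av{|\ln T_0|}<\infty$ because $\ln|x|$ is integrable under $P_\theta$.
Karamata's Tauberian theorem \cite{feller}, applied to this Laplace transform
in $u$, gives
\begin{equation}
\Pr(T_0>x)\sim c\,x^{-\nu/2}\qquad(x\to\infty),
\label{tail}
\end{equation}
where $\sim$ means that the ratio tends to one. If $T(t)$ is distributed as
$T_0$, then $X$ tends to the distribution (\ref{ts}) as $\Delta t\to0$, since
$V\to T(0)$.

Equation (\ref{ts}) cannot be exact at all delays with a continuously varying,
nonconstant $\alpha n$. For any price with stationary increments, the delays
at which $\av{|Z|^s}<\infty$ are closed under sums and differences. If they
contain an interval, they therefore contain every delay. This is the familiar
invariance of the tail index under aggregation. The values
$\alpha n=3.7,\ 4.2,\ 10.2,\ 18.9$ of Ref.~\cite{kf} should thus be read as
parameters of a best fit. We define $\theta(\Delta t)$ as any maximizer of the
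expected log-likelihood
\begin{equation}
L(\theta)=\av{\ln P_\theta(X)} ,
\end{equation}
which is the target of maximum likelihood estimation when the fitted family is
not exact \cite{white}.

To state the result, let $U=G^2/2$ and introduce the cutoff function
\begin{equation}
K(z)=\frac83\av{U^2k(zU)},\qquad
k(z)=\int_0^1\frac{s\,ds}{(1+sz)^2}
=\frac{\ln(1+z)-z/(1+z)}{z^2}.
\end{equation}
Using $(1+sz)^{-2}=\int_0^\infty xe^{-x(1+sz)}dx$, we have
\begin{equation}
K(z)=\av{e^{-z\xi}},\qquad \xi=\xi_1\xi_2\xi_3 ,
\label{xi}
\end{equation}
where the factors are independent, $\xi_1$ has density $2s$ on $(0,1)$, and
$\xi_2,\xi_3$ are gamma variables of unit scale and shapes 2 and $5/2$. Thus
$K$ decreases from $K(0)=1$, and $z^2K(z)$ increases. Also $1-K(z)\le Cz$ and
$K(z)\le C/(1+z)$, where $C$ denotes a generic constant.

Define $r>0$ by the self-consistent equation
\begin{equation}
r=D(r),\qquad D(\delta)\equiv\min_m\av{(V-m)^2K(\delta V)} .
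\label{r}
\end{equation}
The root is unique because $D$ is positive, continuous and decreasing for
$\delta>0$. Let $m=\av{VK(rV)}/\av{K(rV)}$ be the minimizer at $\delta=r$.
With $h(x)=x\ln x-x+1$, put
\begin{equation}
A(\delta)=\av{(V-m)^2K(\delta V)},\qquad B=2\av{h(V/m)K(rV)},
\end{equation}
so that $A(r)=r$. We also need the constants
\begin{equation}
\kappa=3\pi^2-28=1.608\ldots,\qquad R_c=3\kappa/4=1.206\ldots
\end{equation}

Our main result is the following. {\em For large $\Delta t$ a best fit exists.
As $\Delta t\to\infty$, $r\to0$ and every best fit satisfies
\begin{equation}
q-1=\delta_*+o(r),\qquad
1-\alpha=\frac2\kappa\,(B-\delta_*)_++o(r),
\label{main}
\end{equation}
where $x_+=\max(x,0)$ and $\delta_*$ is the unique positive root of
\begin{equation}
\Psi(\delta)\equiv\delta+\frac{(B-\delta)_+}{R_c}-A(\delta)=0,
\label{psi}
\end{equation}
or $\delta_*=0$ if there is none. In particular:
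\begin{itemize}
\item[(a)] If $\limsup B/r<1$, then $\alpha=1$ exactly for large $\Delta t$,
while $q-1\sim r$ and $n\sim2/r$.
\item[(b)] If $\liminf B/r>1$, then $1-\alpha$ is positive and of order $r$.
\end{itemize}
If $\alpha$ is held at 1 in the fit (the $q$-gaussian), then $q-1\sim r$ in
all cases.}

The proof has five steps. Expanding a likelihood at a boundary point is
classical \cite{chernoff}. The difficulty here is that the derivative of $L$
at the gaussian is infinite when the kurtosis is infinite. We work along an
arbitrary sequence $\Delta t\to\infty$, and write $\av{f;E}$ for the average
of $f$ times the indicator of the event $E$.

{\em Step 1: the fit tends to the gaussian.}
By convexity, the Kullback--Leibler divergence of the PDF of $X$ from
$P_{\theta_0}$ is at most $\frac12\av{V-1-\ln V}$. This tends to zero, since
$V-1-\ln V$ is bounded by the time average of $T-1-\ln T$ and is therefore
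uniformly integrable. If $L(\theta)\ge L(\theta_0)$, the divergence from
$P_\theta$ is no larger. For any sequence of such $\theta$, Pinsker's
inequality gives $P_\theta\to P_{\theta_0}$ in $L^1$. The convergence is
pointwise for $x>0$, because the densities are monotone there.

Now $\ln P_\theta$ is concave in $\ln u$, so its derivative converges too.
Taking reciprocals gives
\begin{equation}
\frac{u^{-\alpha}}{\alpha b}+\frac\delta\alpha\to\frac1u
\qquad\mbox{for every }u>0 .
\end{equation}
Large $u$ shows that $\delta/\alpha\to0$. Then $u=1$ and $u=2$ give
$\alpha b\to1$ and $\alpha\to1$. Hence the set
$\{L(\theta)\ge L(\theta_0)\}$ shrinks to $\theta_0$. Since $L$ is continuous,
a maximizer exists and tends to $\theta_0$.

{\em Step 2: consequences of Eq.~(\ref{r}).}
For fixed $\delta>0$ we have $D(\delta)\le C_\delta\av{|V-1|}\to0$. So
$r\to0$ and $m\to1$. We replace $V$ by $v=V/m$ in the fit, which only
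multiplies $b$ by $m^\alpha\to1$. By definition,
\begin{equation}
\av{(v-1)^2K(rV)}=r/m^2,\qquad \av{(v-1)K(rV)}=0 .
\label{ids}
\end{equation}
For fixed $\Lambda\ge2$ these imply, up to factors $1+o(1)$,
\begin{align}
\av{(v-1)^2;v\le\Lambda}&\le r,\qquad
\Pr(v>\Lambda)\le\frac r{(\Lambda-1)^2},\nonumber\\
|\av{v-1;v\le\Lambda}|&\le\frac r{\Lambda-1}.
\label{bounds}
\end{align}
The second bound holds because $(v-1)^2K(rmv)$ increases for $v>1$. For the
third, write the average as
\[
\av{(v-1)(1-K(rV));v\le\Lambda}-\av{(v-1)K(rV);v>\Lambda}.
\]
The first term is $O(r^{3/2})$, and the second average is at most
$r/[m^2(\Lambda-1)]$.

We now let $\Lambda\to\infty$ so slowly that the finitely many estimates made
at fixed $\Lambda$, here and below, remain valid. The last two quantities in
Eq.~(\ref{bounds}) are then $o(r)$. The ratio $h(x)/(x-1)^2$ is at most 1 and
vanishes at infinity, so
\begin{equation}
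B=2\av{h(v);v\le\Lambda}+o(r),\qquad B=O(r).
\label{B}
\end{equation}

{\em Step 3: the gradient of $L$.}
Put $\bar w=w/(1+\delta w)$. The derivatives of
$-\delta^{-1}\ln(1+\delta w)$ with respect to $\delta,\epsilon,b$ are
\begin{equation}
s_1=w^2k(\delta w),\qquad s_2=\bar w\ln u,\qquad s_3=-\bar w/b .
\end{equation}
Let $f_j(\theta,x)$ be the average of $s_j$ over $U$ at $u=xU$. Then
$\partial_jL=\partial_j\ln N+\av{f_j(\theta,v)}$ at the maximizer. For
$\delta>0$ this follows by dominated convergence. For $\delta=0$, monotone
convergence gives the right derivative in $\delta$, which must be finite at a
maximum. Then $\av{v^{2\alpha}}<\infty$, which justifies the other two
derivatives.

When $v\equiv1$ the likelihood is twice continuously differentiable near
$\theta_0$, up to the boundary. Indeed, the derivatives of
$\delta^{-1}\ln(1+\delta w)$ are polynomially bounded in $u$, and
$(1+\delta w)^{-1/\delta}$ decays as an arbitrarily high power for small
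$\delta$. The usual information identity gives
\begin{equation}
\partial_j\ln N+f_j(\theta,1)=-[I(\theta-\theta_0)]_j+o(|\theta-\theta_0|),
\label{fisher}
\end{equation}
where $I$ is the covariance matrix of $(U^2/2,\ U\ln U,\ -U)$.

Consider the remainder
$f_j(\theta,x)-f_j(\theta,1)-(x-1)\partial_xf_j(\theta,1)$. After division by
$(x-1)^2$ it is jointly continuous in $\theta$ and $x\ge0$. At $\theta_0$ the
three remainders are $\frac38(x-1)^2$, $\frac12h(x)$ and $0$. Using this on
$v\le\Lambda$, together with Step 2, we obtain
\begin{align}
\av{f_1(\theta,v)}-f_1(\theta,1)&=\tfrac38A_0+Q_1+o(r),\nonumber\\
\av{f_2(\theta,v)}-f_2(\theta,1)&=\tfrac14B+Q_2+o(r),\label{grad}\\
\av{f_3(\theta,v)}-f_3(\theta,1)&=Q_3+o(r),\nonumber
\end{align}
where $A_0=\av{(v-1)^2;v\le\Lambda}$ and $Q_j=\av{f_j(\theta,v);v>\Lambda}$.

High temperatures matter only through $Q_1$. To see this, note that
\begin{equation}
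\bar w^2\le2s_1,\qquad \bar w\ln(1+\delta w)\le C\delta s_1 .
\end{equation}
The first inequality follows from $k(z)\ge\frac12(1+z)^{-2}$. The second holds
because $\ln(1+z)/[z(1+z)k(z)]$ has finite limits at $0$ and $\infty$. For
$w\le1$, $s_2$ and $s_3$ are bounded. For $w>1$,
\[
|s_2|+|s_3|\le C\bar w(1+\ln w)
=C\bar w\,[1+\ln\bar w+\ln(1+\delta w)].
\]
So for each $\eta>0$ we have $|s_2|+|s_3|\le\eta s_1+C_\eta$ once $\theta$ is
close enough to $\theta_0$. Since $\Pr(v>\Lambda)=o(r)$,
\begin{equation}
|Q_2|+|Q_3|=o(Q_1+r).
\label{Q}
\end{equation}

{\em Step 4: the conditions for a maximum.}
We have $\partial_3L=0$. Also $\partial_1L\le0$, with equality if $\delta>0$,
and $\partial_2L\le0$, with equality if $\epsilon>0$. Insert
Eqs.~(\ref{fisher}), (\ref{grad}) and (\ref{Q}). All errors are $o(\sigma)$,
where $\sigma=|\theta-\theta_0|+r+Q_1$. The condition on $\partial_1L$ gives
$Q_1=O(|\theta-\theta_0|)+o(\sigma)$. The condition on $\partial_3L$ gives
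$b-1=O(\delta+\epsilon)+o(\sigma)$. Hence $\sigma=O(\delta+\epsilon+r)$.

Eliminating $b$ replaces $I$ by the covariance matrix of $U^2/2$ and $U\ln U$
after linear regression on $U$. We may use $\tilde U=U[\ln U-\psi(3/2)]$ in
place of $U\ln U$, where $\psi$ is the digamma function. From
$\av{U^s}=\Gamma(s+\frac12)/\Gamma(\frac12)$,
\[
{\rm Cov}\,(U^2/2,\ \tilde U,\ U)=
\begin{pmatrix}3/2&1&3/4\\ 1&\ 3\pi^2/8-3\ &1/2\\ 3/4&1/2&1/2\end{pmatrix}.
\]
The reduced matrix has diagonal entries $3/8$ and $\kappa/8$, and off-diagonal
entry $1/4$. Therefore
\begin{align}
3\delta+2\epsilon&\ge3A_0+8Q_1+o(\sigma),&&\mbox{with equality if }\delta>0,
\label{k1}\\
2\delta+\kappa\epsilon&\ge2B+o(\sigma),&&\mbox{with equality if }\epsilon>0.
\label{k2}
\end{align}
Either $\epsilon=0$, or Eq.~(\ref{k2}) gives $\delta+\epsilon=O(r)$. In both
cases $\epsilon=O(r)$.

{\em Step 5: identification of the cutoff.}
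Put $\delta'=\max(\delta,r^2)$, so that $\epsilon\ln\delta'\to0$. For $u\ge1$
let $z=\delta'u$ and $z'=\delta'w$. Uniformly in $u$,
\[
|\ln(z'/z)|\le|\ln b|+\epsilon\ln u=o(1)\,[1+(\ln z)_+],
\]
while
\[
0<\frac{d\ln[z^2k(z)]}{d\ln z}=\frac1{(1+z)^2k(z)}\le\frac C{1+(\ln z)_+}.
\]
Hence $w^2k(\delta'w)\sim u^2k(\delta'u)$ uniformly for $u\ge1$. The region
$u<1$ contributes only $O(\Pr(v>\Lambda))=o(r)$ to the averages of these two
functions over $v>\Lambda$.

Moreover, $v^2K(\delta'v)\sim(V-m)^2K(\delta'V)$ uniformly on $v>\Lambda$,
because $K(mz)/K(z)$ lies between 1 and $m^{-2}$. On $v\le\Lambda$ we have
$K(\delta'V)\to1$ uniformly. Since $s_1$ decreases with $\delta$, it follows
that
\begin{equation}
3A_0+8Q_1\ge(3+o(1))A(\delta')+o(r),\qquad
\mbox{with equality if }\delta\ge r^2 .
\label{cut}
\end{equation}
If $\delta>r$, then $A(\delta)\le r$, and both (\ref{k1}) and (\ref{cut}) are
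equalities. So $\delta=O(r)$ in every case. Then $\sigma=O(r)$, and
$A(\delta')=O(r)$ by the same two relations. All errors are thus $o(r)$.

Equation (\ref{k2}) now reads $\epsilon=(2/\kappa)(B-\delta)_++o(r)$.
Equation (\ref{k1}) gives $\Psi(\delta)=o(r)$ if $\delta\ge r^2$, and
$\Psi(r^2)\ge-o(r)$ otherwise. The function $\Psi$ is continuous and increases
with slope at least $1-1/R_c>0$. In the first case, therefore,
$\delta=\delta_*+o(r)$. In the second, both $\delta$ and $\delta_*$ are
$o(r)$. This proves Eq.~(\ref{main}).

Since $\Psi(r)=(B-r)_+/R_c$, we have $\delta_*\le r$, with equality when
$B\le r$. This gives (b). In case (a) we get $\delta\sim r$, so
Eq.~(\ref{k2}) cannot be an equality, and $\epsilon=0$. When $\alpha$ is held
at 1, Eq.~(\ref{k2}) is absent and the same argument applies with
$\Psi(\delta)=\delta-A(\delta)$. The proof is complete.

\section{Results and discussions}

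We now solve Eqs.~(\ref{r}) and (\ref{psi}) for three dynamics of the
temperature. In each, $T(t)$ is distributed as $T_0$, so the short-time PDF is
exactly of Tsallis form, with tail index $\nu>2$. We take $\nu\ne4$ and put
\begin{equation}
p=\min(\nu/2,\,2).
\end{equation}
Let $\phi(z)=\av{e^{-z(T_0-1)}}-1$. By Eq.~(\ref{tail}),
$\phi(z)\sim\phi_0z^p$ as $z\to0$. Here $\phi_0=c\,\Gamma(2-p)/(p-1)$ for
$\nu<4$, and $\phi_0=\frac12{\rm Var}\,T_0$ for $\nu>4$.

The first two dynamics are handled by one rule. {\em Suppose that, for some
$S=S(\Delta t)\to0$,
\begin{equation}
\Phi(\lambda)\equiv\av{e^{-\lambda(V-1)}}-1\sim S\lambda^p
\label{Phi}
\end{equation}
as $\Delta t\to\infty$ and $\lambda\to0$ at any relative rate. Then
\begin{equation}
r\sim(C_pS)^{1/(3-p)},\qquad C_p=\tfrac13(p-1)\,4^{2-p}\,\Gamma(2p).
\label{rule}
\end{equation}
If $p<2$, then also $B=o(r)$, so that case (a) applies.}

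To prove this, note first that Eq.~(\ref{Phi}) implies $V\to1$ in probability.
The function
\[
M(\lambda)=\av{(V-1)^2e^{-\lambda V}}=e^{-\lambda}\Phi''(\lambda)
\]
is decreasing. Up to factors $1+o(1)$, it lies between the forward and
backward second difference quotients of $\Phi$ with step $\eta\lambda$. Using
Eq.~(\ref{Phi}) and then letting $\eta\to0$ gives
$M(\lambda)\sim p(p-1)S\lambda^{p-2}$. By monotonicity we also have
$M(\delta x)\le CS\delta^{p-2}(1+x^{p-2})$ for all $x>0$ and small $\delta$.
Equation (\ref{xi}) and dominated convergence then give, as $\delta\to0$,
\begin{equation}
A_1(\delta)\equiv\av{(V-1)^2K(\delta V)}=\av{M(\delta\xi)}
\sim C_pS\delta^{p-2}.
\end{equation}
Here we used $\av{\xi^{p-2}}=(2/p)\Gamma(p)\Gamma(p+\frac12)/\Gamma(\frac52)$
and the duplication formula.

Next, $|\av{(V-1)e^{-\lambda V}}|=e^{-\lambda}\Phi'(\lambda)\le
\int_0^\lambda M(s)\,ds$. Hence $\av{(V-1)K(\delta V)}$ is
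$O(\delta A_1(\delta))$, and it is also bounded. It follows that
\begin{equation}
D(\delta)=A_1(\delta)-\frac{\av{(V-1)K(\delta V)}^2}{\av{K(\delta V)}}
\sim A_1(\delta),
\label{DA}
\end{equation}
which yields Eq.~(\ref{rule}). We also get $m-1=O(r^2)$, and hence
$A(xr)\sim x^{p-2}r$ for fixed $x>0$. At fixed $\Lambda$,
$\av{(v-1)^2;v\le\Lambda}\le(1+o(1))A(xr)$. For $p<2$ this average is $o(r)$,
because $x$ is arbitrarily large. Equation (\ref{ids}) then gives
$\limsup B/r\le2\sup_{x>\Lambda}h(x)/(x-1)^2$. Letting $\Lambda\to\infty$
proves $B=o(r)$.

{\em Switching temperature.}
Divide time into intervals by a stationary point process, and draw an
independent copy of $T_0$ for each interval. This is the piecewise constant
temperature of superstatistics \cite{beck01,bc}, with arbitrary durations. Let
$\rho(s)$ be the probability that times $0$ and $s$ lie in the same interval,
and assume $\rho(s)\to0$. It is the correlation function of the volatility
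$\sqrt T$.

Let $\ell_i$ be the fractions of $[0,\Delta t]$ occupied by the intervals.
Then $1+\Phi(\lambda)=\av{\prod_i[1+\phi(\lambda\ell_i)]}$. Convexity gives
$0\le\sum_i\phi(\lambda\ell_i)\le\phi(\lambda)\to0$. So Eq.~(\ref{Phi}) holds
uniformly in $\Delta t$, with
\begin{equation}
S=\phi_0\av{\sum_i\ell_i^{\,p}}
=\phi_0\,p(p-1)\int_0^1(1-x)\,x^{p-2}\rho(x\Delta t)\,dx .
\label{S}
\end{equation}
The second form follows by writing $\ell_i^{\,p}$ as the integral of
$p(p-1)(x_2-x_1)^{p-2}$ over pairs $x_1<x_2$ in the $i$th rescaled interval.

We call the memory short if $\int_0^\infty s^{p-2}\rho(s)\,ds<\infty$. We call
it long if $\rho(s)\sim(\tau/s)^\gamma$ with $0<\gamma<p-1$. Dominated
convergence gives, respectively,
\begin{equation}
S\sim\frac{\phi_0\,p(p-1)}{\Delta t^{\,p-1}}\int_0^\infty s^{p-2}\rho(s)\,ds,
\qquad
S\sim\frac{\phi_0\,p(p-1)\,(\tau/\Delta t)^\gamma}{(p-1-\gamma)(p-\gamma)}.
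\end{equation}
Thus $q-1\sim2/n\propto\Delta t^{-\zeta}$. The amplitude is given by
Eq.~(\ref{rule}), and the exponent $\zeta$ is
\begin{equation}
\begin{array}{c|cc}
 &\ \mbox{short memory}\ &\ \mbox{long memory}\ \\ \hline
2<\nu<4\ &(\nu-2)/(6-\nu)&2\gamma/(6-\nu)\\
\nu>4&1&\gamma
\end{array}
\label{zeta}
\end{equation}
The first row holds whether $\alpha$ is fitted or fixed at 1. The second row
is for the $q$-gaussian fit. There $q-1\sim{\rm Var}\,V$, one third of the
excess kurtosis, so that kurtosis matching is recovered.

The first row cannot be obtained from the kurtosis. The fit discounts
temperatures above $1/(q-1)$, and the variance below that level is of order
$S(q-1)^{p-2}$. As $q$ falls, the fit takes in more of the tail, which slows
the fall. Equating this variance to $q-1$ explains the power $1/(3-p)$.

{\em Diffusing temperature.}
The standard Langevin equation with a $\chi^2$-distributed inverse temperature
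is \cite{nelson,br,pd}
\begin{equation}
dT=\frac{1-T}{\tau}\,dt+\sqrt{\frac2{(p-1)\tau}}\;T\,dW_2 ,
\end{equation}
with $W_2$ independent of $W_1$. We take $1<p<2$. The stationary density is
proportional to $T^{-p-1}e^{-(p-1)/T}$, so the short-time parameters are
$\alpha=1$ and $n=\nu=2p$. Integration by parts shows that
$F(z)=\av{e^{-zT}}$ satisfies $zF''=(p-1)(F+F')$. Also, by convexity of
$\phi$, $F+F'=e^{-z}\phi'(z)\sim p\phi_0z^{p-1}$ as $z\to0$. As $F+F'$ is
bounded, $0\le F+F'\le Cz^{p-1}$ for all $z$.

Set $\tau=1$ and $\mu=\lambda/\Delta t$, and let
$E_t=\exp[-\mu\int_0^t(T-1)\,ds]$. For $t\le\Delta t$ we have
$E_t\le e^\lambda$ and $\av{|\ln E_t|}\le2\lambda$. By It\^o's formula and the
equation for $F$, the drift of $E_tF(\mu T(t))$ is
$\mu E_t\,(F+F')(\mu T(t))$. The noise coefficient is bounded, since $zF'(z)$
is. Averaging and using stationarity, we find
\begin{align}
&\Phi(\lambda)-\av{(E_{\Delta t}-1)\,[1-F(\mu T(\Delta t))]}\nonumber\\
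&\qquad=\mu\int_0^{\Delta t}\av{E_t\,(F+F')(\mu T(t))}dt
\sim p\phi_0\av{T^{p-1}}\mu^p\Delta t .
\end{align}
The last step uses dominated convergence, with $E_t\to1$ in probability
uniformly in $t$.

Since $E_{\Delta t}$ is bounded above and $\av{\ln E_{\Delta t}}=0$,
\[
\av{(E_{\Delta t}-1)^2}\le C\av{E_{\Delta t}-1-\ln E_{\Delta t}}
=C\Phi(\lambda).
\]
Also $\av{[1-F(\mu T)]^2}\le\av{\min(1,\mu^2T^2)}=O(\mu^p)$. By the
Cauchy--Schwarz inequality, the term subtracted from $\Phi$ is
$O(\sqrt{\Phi\mu^p})=o(\Phi+\mu^p\Delta t)$. So Eq.~(\ref{Phi}) holds.
Inserting $c=(p-1)^p/\Gamma(p+1)$ and $\av{T^{p-1}}=(p-1)^{p-1}/\Gamma(p)$
gives
\begin{equation}
S=\frac{(p-1)^{2p-2}\,\Gamma(2-p)}{\Gamma(p)^2}
\left(\frac\tau{\Delta t}\right)^{p-1}.
\end{equation}
The exponent is again $(\nu-2)/(6-\nu)$. For the inverse cubic law $\nu=3$,
the best fit at large delays is
\begin{equation}
\alpha=1,\qquad
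q-1\sim\left(\frac{16\,\tau}{9\pi\,\Delta t}\right)^{1/3},\qquad
n\sim\left(\frac{9\pi\,\Delta t}{2\tau}\right)^{1/3}.
\end{equation}

{\em Calm spells.}
For $\nu<4$ the two dynamics above leave no cusp at large delays. Since
$2h(x)>(x-1)^2$ exactly when $x<1$, case (b) requires enough weight at low
values of $V$. Long quiet periods supply it.

Let calm spells start at Poisson times and have independent, identically
distributed lengths, as in Mandelbrot's random cutouts \cite{mandel}. Let
$\omega(s)$ be the mean number of spells that cover both $0$ and $s$. We
assume $\omega(0)<\infty$ and
\begin{equation}
\omega(s)\sim(\tau/s)^\gamma,\qquad 0<\gamma<\frac{p-1}{3-p}.
\label{gam}
\end{equation}
A time is calm with probability $\pi_0=1-e^{-\omega(0)}$. At calm times $T$ is
drawn from the lowest fraction $\pi_0$ of the distribution of $T_0$, whose
mean we call $1-a$, with $0<a<1$. At other times it is drawn from the rest. A
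new independent pair of values is drawn for each cell of a uniformly shifted
periodic grid. Then $T$ is stationary and distributed as $T_0$. We show that
\begin{equation}
r\sim\frac{2a^2(\tau/\Delta t)^\gamma}{(1-\gamma)(2-\gamma)},\qquad
\frac Br\to R\equiv\sum_{j=0}^\infty
\frac{(1-\gamma)(2-\gamma)\,a^j}{(j+1-\gamma)(j+2-\gamma)} .
\label{R}
\end{equation}

Let $\chi(t)$ be $0$ at calm times and $e^{\omega(0)}$ otherwise, and let $J$
be the average of $1-\chi$ over $[0,\Delta t]$. The mean of $V$ given the
spells is $\bar V=1-aJ$. A spell that covers $j\ge1$ of the times
$t_1<\dots<t_k$ covers $j-1$ consecutive pairs. Hence
$\av{\prod_i\chi(t_i)}=\exp\sum_i\omega(t_{i+1}-t_i)$. In the expansion of
$\av{\prod_i(1-\chi(t_i))}$ with $k\ge2$, all terms of order zero or one in
$\omega$ cancel except $\omega(t_k-t_1)$. The remainder is
$O(\sum_{i<j}\omega(t_j-t_i)^2)$.

Put $\varrho=\omega(\Delta t)$. Since $\gamma<1$, the remainder averages to
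$o(\varrho)$. The range of $k$ uniform points in $[0,1]$ has density
$k(k-1)(1-x)x^{k-2}$, so
\begin{equation}
\frac{\av{J^k}}\varrho\to\frac{k(k-1)}{(k-1-\gamma)(k-\gamma)}\qquad(k\ge2).
\end{equation}
As $J$ is bounded, its distribution weighted by $J^2/\varrho$ converges
weakly. The limit has bounded moments, so it is supported in $[-1,1]$. There
$h(1-aJ)=\sum_{k\ge2}(aJ)^k/[k(k-1)]$ may be integrated term by term. This
gives Eq.~(\ref{R}) with $\av{(\bar V-1)^2}$ and $2\av{h(\bar V)}$ in place of
$r$ and $B$.

It remains to show that $Y=V-\bar V$ is negligible. By Eq.~(\ref{gam}) we can
choose $1<s<p$ with $\gamma(3-s)<s-1$. Given the spells and the grid, $Y$ is a
sum of $O(\Delta t)$ independent centered terms $Y_i$, with
$\av{|Y_i|^s}=O(\Delta t^{-s})$. The von Bahr--Esseen inequality \cite{vbe},
$\av{|\sum Y_i|^s}\le2\sum\av{|Y_i|^s}$, gives
$\av{|Y|^s}=O(\Delta t^{1-s})$. For $\delta$ of the exact order $\varrho$, the
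bounds on $K$ yield
\begin{align}
\av{Y^2K(\delta V)}&\le C\delta^{s-2}\av{|Y|^s}=o(\varrho),\nonumber\\
\av{(\bar V-1)^2[1-K(\delta V)]}&\le C\delta\av{(\bar V-1)^2\bar V}
=O(\varrho^2).
\label{Y}
\end{align}
Also $\av{(\bar V-1)K(\delta V)}=O(\delta)$, so
$\av{(V-1)K(\delta V)}=o(\sqrt\varrho)$. The identity in Eq.~(\ref{DA}) then
gives $D(\delta)\sim\av{(\bar V-1)^2}$. Consequently
$r\sim\av{(\bar V-1)^2}$, $m-1=o(\sqrt\varrho)$, and $A(xr)\sim r$ for each
fixed $x>0$.

Finally, let $H(x)={\rm sgn}(x-1)\sqrt{2h(x)}$. Because $\bar V$ stays in a
compact subset of $(0,\infty)$, we have $|H(v)-H(\bar V)|\le C|v-\bar V|$.
With Eq.~(\ref{Y}) this gives
$B=\av{H(v)^2K(rV)}\sim2\av{h(\bar V)}$, which proves Eq.~(\ref{R}).

Since $A(xr)\sim r$, Eq.~(\ref{psi}) becomes piecewise linear in the limit,
and Eq.~(\ref{main}) gives
\begin{equation}
\frac{q-1}r\to d\equiv\frac{(R_c-R)_+}{R_c-1},\qquad
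\frac{1-\alpha}r\to\frac2\kappa\,(R-d)>0 .
\end{equation}
The fitted curve therefore has a cusp at all large delays, even when the
short-time PDF has $\alpha=1$. As $a$ goes from 0 to 1, $R$ increases from 1
to $2-\gamma$. If $\gamma<2-R_c=0.793\ldots$, sufficiently deep spells give
$R\ge R_c$. Then $q-1=o(1-\alpha)$, and the fit is a stretched gaussian to
leading order.

The longest delay of Ref.~\cite{kf} has $q-1=0.054$ and $1-\alpha=0.46$, which
is qualitatively of this kind. Step 1 shows, however, that $\alpha$ must
eventually return to 1 in our model. Hidalgo-Soria et al. \cite{hbb} traced a
short-time cusp in the true PDF of a two-state diffusion to a state of
vanishing diffusivity. The present cusp belongs to the fitted curve and occurs
at long times.

Equation (\ref{zeta}) shows that the exponent of $q-1$ is not universal. It
depends on the tail index and on the memory, which may account for the spread
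of the measured values. At $\nu=3$, short memory gives $1/3$, the lower end of
the range in Ref.~\cite{devi21}. The value 0.081 of Ref.~\cite{rm} would
correspond to $\gamma\approx0.12$, while Xu and Beck \cite{xb} measured
volatility correlation exponents between 0.07 and 0.10. These comparisons are
only indicative. The data of Ref.~\cite{rm} have $q-1\ge0.35$, outside the
asymptotic regime. Moreover, Refs.~\cite{kf,rm} used least squares, and a
different fitting criterion may have different exponents. We have analyzed no
data here.

Two questions remain. We have not bounded the error in Eq.~(\ref{main}) at a
given finite delay, as a quantitative test on intraday data would require. We
have also taken the temperature to be independent of the price noise.
Including their correlation would be a natural way to approach the different
behavior of gains and losses reported in Ref.~\cite{devi21}.

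\end{document}
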